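\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\usepackage[margin=28mm]{geometry}

\newtheorem{Theorem}{\bf Theorem}[section]
\newtheorem{Lemma}{\bf Lemma}[section]
\newtheorem{Remark}{\bf Remark}[section]
\newtheorem{Definition}{\bf Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newenvironment{pf}[1][Proof]
 {\par\noindent{\bf #1.}\ }{\hfill$\Box$\par\vspace{7pt}}

\begin{document}

\title{A short proof of global existence and asymptotics for the
Hamilton--Jacobi equation with critical fractional viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation
$$
\partial_tu+(-\Delta)^{1/2}u=|\nabla u|^p,\qquad x\in\R^N,\quad t>0,
$$
with $p>1$. Iwabuchi and Kawakami proved that data in
$B^1_{r,1}\cap B^1_{\infty,1}$ which are small in $\dot B^1_{\infty,1}$
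give rise to unique global mild solutions, and they determined the decay
and the large time behavior of these solutions. We give a short,
self-contained proof of their whole theorem. The fixed point is found in a
uniformly local $L^2$ metric, so that differences of the nonlinearity are
estimated only pointwise. The decay rates then follow from one inequality
between the times $t/2$ and $t$.
\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq:HJ}
\left\{
\begin{array}{ll}
\partial_tu+(-\Delta)^{\alpha/2}u=|\nabla u|^p, & x\in\R^N,\quad t>0,
\vspace{3pt}\\
u(x,0)=u_0(x), & x\in\R^N,
\end{array}
\right.
\end{equation}
where $N\ge1$, $p>1$, $0<\alpha\le2$, and $(-\Delta)^{\alpha/2}$ is the
Fourier multiplier with symbol $|\xi|^\alpha$. Our aim is to simplify the
theory of small mild solutions for $\alpha=1$.

For $\alpha=2$ and $p>(N+2)/(N+1)$, Benachour, Karch and
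Lauren\c{c}ot \cite{BKL} gave conditions on integrable data under which the
solution approaches a multiple of the heat kernel. Karch and
Woyczy\'nski \cite{KW} obtained results of the same kind for $1<\alpha<2$.
Viscosity solutions for $0<\alpha<2$ were constructed by Droniou and
Imbert \cite{DI}, and their differentiability for $\alpha=1$ is due to
Silvestre \cite{Si}.

The gradient of the linear semigroup has size $t^{-1/\alpha}$, which ceases
to be integrable at $t=0$ when $\alpha=1$. A construction of mild solutions
must then recover a full derivative from the Duhamel integral. Iwabuchi and
Kawakami \cite{IK} achieved this by maximal $L^1$ regularity in Besov spaces,
following work of Iwabuchi \cite{Iw} on the critical Burgers equation. For
later results on related equations, see \cite{Iw2}, which treats the Burgers
equation with large data, and \cite{CHN}, which is based on Schauder-type
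estimates.

To state the theorem of \cite{IK}, write $\cL:=-(-\Delta)^{1/2}$. Then
$e^{t\cL}g=P_t*g$, where
$$
P_t(x):=c_N\,t\,(t^2+|x|^2)^{-(N+1)/2},\qquad \int_{\R^N}P_t(x)\,dx=1,
$$
is the Poisson kernel. A mild solution of \eqref{eq:HJ} with $\alpha=1$ is a
solution of
\begin{equation}\label{eq:mild}
u(t)=e^{t\cL}u_0+\cD\big[|\nabla u|^p\big](t),\qquad\text{where}\quad
\cD f(t):=\int_0^te^{(t-\tau)\cL}f(\tau)\,d\tau .
\end{equation}
The Besov norms are recalled in Section~2.

\begin{Theorem}[Iwabuchi--Kawakami \cite{IK}]\label{thm}
Let $N\ge1$, $p>1$, $r\in[1,\infty]$, and let $u_0\in B^1_{q,1}$ for every
$q\in[r,\infty]$. Put $\sigma_q:=N(\frac1r-\frac1q)$.
\begin{itemize}
\item[\rm(i)] There is $\delta=\delta(N,p)>0$ with the following property.
If $\|u_0\|_{\dot B^1_{\infty,1}}\le\delta$, then \eqref{eq:mild} has exactly
one global solution $u$ such that, for all $q\in[r,\infty]$ and $j=0,1$,
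\begin{gather}
u\in C([0,\infty),B^1_{q,1})\cap L^1(0,\infty;\dot B^2_{q,1}),
\label{eq:class}\\
\sup_{t\ge0}\,(1+t)^{\sigma_q+j}\|\nabla^ju(t)\|_{L^q}<\infty,
\label{eq:decay}\\
\int_0^\infty t^{\sigma_q+\frac1p}\|u(t)\|_{\dot B^2_{q,1}}\,dt<\infty .
\label{eq:weight}
\end{gather}
\item[\rm(ii)] Let $v$ be any global solution of \eqref{eq:mild} with the
properties \eqref{eq:decay} and \eqref{eq:weight}; no smallness is assumed.
Let $q\in[r,\infty]$ and $j\in\{0,1\}$.
\begin{itemize}
\item[\rm(a)] If $1<r<\infty$, then, as $t\to\infty$,
\begin{equation}\label{eq:a}
t^{\sigma_q+j}\big\|\nabla^j[v(t)-e^{t\cL}u_0]\big\|_{L^q}
=O\big(t^{-\frac Nr(\min\{p,r\}-1)}\big).
\end{equation}
\item[\rm(b)] If $r=1$, then the finite limit
\begin{equation}\label{eq:mass}
C_*:=\lim_{t\to\infty}\int_{\R^N}v(x,t)\,dx
=\int_{\R^N}u_0\,dx+\int_0^\infty\!\!\int_{\R^N}|\nabla v|^p\,dx\,dt
\end{equation}
exists, and
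\begin{equation}\label{eq:b}
\lim_{t\to\infty}t^{\sigma_q+j}
\big\|\nabla^j[v(t)-C_*P_{t+1}]\big\|_{L^q}=0 .
\end{equation}
\end{itemize}
\end{itemize}
\end{Theorem}

Our proof differs from the original one in three places.

\emph{The contraction.} The metric in \cite{IK} is a Besov norm. This calls
for a Besov estimate of $|\nabla u|^p-|\nabla v|^p$, which takes different
forms for $p<2$ and $p\ge2$. Its proof uses a four-point inequality, the
characterization of Besov spaces by differences, and interpolation with a
summation index below one. The fixed point is first obtained modulo
polynomials and must then be identified with a function. We take the source
term $f=|\nabla u|^p$ as the unknown and measure distances by $L^2$ averages
over space-time cylinders. The lost derivative is recovered by Plancherel's
theorem, and the difference of two nonlinear terms is handled by the mean
value theorem. None of the steps just listed is needed.

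\emph{The decay.} In \cite{IK}, time-weighted norms involving an auxiliary
regularity index are carried through the iteration, and the resulting rates
are improved afterwards, with an extra step for $r=\infty$. Our iteration has
no weights. We restart the unweighted estimate at time $t/2$ and obtain the
inequality \eqref{eq:halving}, which gives the rates for all $q$ and $r$
at once.

\emph{The profile.} We regard the initial value and the source term as one
finite measure on space-time. Then \eqref{eq:b} follows from the classical
argument for the linear heat equation, namely rescaling and dominated
convergence.

\begin{Remark}\rm
(i) The individual tools have well-known sources. Lemmas~\ref{lem:lin} and
\ref{lem:comp} are the two estimates that we retain from \cite{IK}. They
correspond to the case $s=1$ of Lemma~2.4\,(ii),\,(iii) and of (2.3) there,
and are proved in full below; see \cite{RS} for the general theory of
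composition operators. Scale-invariant $L^2$ norms on cylinders were used for
nonlinear parabolic problems by Koch and Tataru \cite{KT} and by Koch and
Lamm \cite{KL}. Lemma~\ref{lem:L2} is an elementary variant of a result of
Auscher, Monniaux and Portal \cite[Theorem~3.2]{AMP}, with the same splitting
into near and far parts, and its global $L^2$ form goes back to de
Simon \cite{dS}. Contracting a strongly bounded set in a weaker metric is a
device familiar from Kato's work \cite{Ka}, and \cite{IK} uses it too.
Deducing decay from a bound on a lower order norm is an idea going back to
Nash \cite{Na}.

(ii) The proof yields slightly more than is stated. Uniqueness holds in the
whole class $C([0,\infty),W^{1,\infty})$, and \eqref{eq:weight} is a
consequence of the stronger bound \eqref{eq:sharp}.
\end{Remark}

Section~2 contains the three lemmas. Assertion (i) of Theorem~\ref{thm} is
proved in Section~3, and assertion (ii) in Section~4.

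\section{Preliminary}

The letter $C$ denotes constants that depend only on $N$, $p$ and the
function $\phi$ fixed below. In particular, they do not depend on $q$, $r$,
$\delta$ or $u_0$. We write $a(t)\preceq b(t)$ if $a(t)\le Kb(t)$ with a
constant $K$ that may depend on everything except $t$.

\begin{Definition}
Fix $\phi\in\mathcal S(\R^N)$ whose Fourier transform $\hat\phi$ is supported
in $\{1/2\le|\xi|\le2\}$ and satisfies $\sum_{k\in\Z}\hat\phi(2^{-k}\xi)=1$
for $\xi\ne0$. Put $\phi_k:=2^{Nk}\phi(2^k\cdot)$ and
$\hat\psi:=1-\sum_{k\ge1}\hat\phi_k$. For $q\in[1,\infty]$ we set
$$
\|g\|_{B^1_{q,1}}:=\|\psi*g\|_{L^q}+\sum_{k\ge1}2^k\|\phi_k*g\|_{L^q},
\qquad
\|g\|_{\dot B^s_{q,1}}:=\sum_{k\in\Z}2^{sk}\|\phi_k*g\|_{L^q}.
$$
\end{Definition}

The norm of $B^1_{q,1}$ is equivalent to
$\|g\|_{L^q}+\|g\|_{\dot B^1_{q,1}}$. We use $\|\cdot\|_{\dot B^s_{q,1}}$
only as a seminorm on ordinary functions. The one fact that we quote from
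Littlewood--Paley theory is Bernstein's inequality \cite[Lemma~2.1]{BCD}: if
$g\in L^q$ and $\hat g$ is supported in $\{2^{k-1}\le|\xi|\le2^{k+1}\}$, then
\begin{equation}\label{eq:bern}
C^{-1}2^{jk}\|g\|_{L^q}\le\|\nabla^jg\|_{L^q}\le C2^{jk}\|g\|_{L^q},
\qquad j=1,2 .
\end{equation}
If $g\in L^\infty$, the derivatives of
$g-\sum_{k>l}\phi_k*g=2^{Nl}\psi(2^l\cdot)*g$ tend to zero uniformly as
$l\to-\infty$. Hence, for such $g$,
\begin{equation}\label{eq:emb}
\nabla^jg=\sum_{k\in\Z}\phi_k*\nabla^jg\ \text{ in }\mathcal S',\qquad
\|\nabla^jg\|_{L^q}\le C\|g\|_{\dot B^j_{q,1}},\qquad j=1,2 .
\end{equation}

The operator $e^{t\cL}$ is a contraction on every $L^q$, and Young's
inequality gives
\begin{equation}\label{eq:LpLq}
\|\nabla^je^{t\cL}g\|_{L^q}\le Ct^{-N(\frac1\rho-\frac1q)-j}\|g\|_{L^\rho},
\qquad 1\le\rho\le q\le\infty,\quad j=0,1,2 .
\end{equation}
Using the contraction property when $2^kt\le1$, and \eqref{eq:bern} and
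\eqref{eq:LpLq} with $j=2$ when $2^kt>1$, we get
\begin{equation}\label{eq:block}
\|\phi_k*e^{t\cL}g\|_{L^q}\le C(1+2^kt)^{-2}\|\phi_k*g\|_{L^q}.
\end{equation}
Since $\sum_k2^k(1+2^kt)^{-2}\le4/t$, it follows that
\begin{equation}\label{eq:smooth}
\|e^{t\cL}g\|_{\dot B^1_{q,1}}\le Ct^{-1}\|e^{\frac t2\cL}g\|_{L^q}
\le Ct^{-\sigma_q-1}\|g\|_{L^r},\qquad q\in[r,\infty].
\end{equation}

Our first lemma is the maximal $L^1$ regularity estimate. For a measurable
function $f$ on $\R^N\times(0,\infty)$, put
$$
\|f\|_{Z_q}:=\operatorname*{ess\,sup}_{t>0}\|f(t)\|_{L^q}
+\int_0^\infty\|f(t)\|_{\dot B^1_{q,1}}\,dt .
$$

\begin{Lemma}\label{lem:lin}
Let $q\in[1,\infty]$, $g\in B^1_{q,1}$ and $\|f\|_{Z_q}<\infty$. Then
$w(t):=e^{t\cL}g+\cD f(t)$ belongs to
$C([0,\infty),B^1_{q,1})\cap L^1(0,\infty;\dot B^2_{q,1})$, and
$$
\sup_{t\ge0}\|w(t)\|_{\dot B^1_{q,1}}
+\int_0^\infty\|w(t)\|_{\dot B^2_{q,1}}\,dt
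\le C\|g\|_{\dot B^1_{q,1}}+C\int_0^\infty\|f(t)\|_{\dot B^1_{q,1}}\,dt .
$$
\end{Lemma}

\begin{pf}
Since $\int_0^\infty2^k(1+2^kt)^{-2}\,dt=1$, \eqref{eq:block} and Fubini's
theorem give
$$
\sup_{t\ge0}\|\phi_k*w(t)\|_{L^q}+2^k\int_0^\infty\|\phi_k*w(t)\|_{L^q}\,dt
\le C\|\phi_k*g\|_{L^q}+C\int_0^\infty\|\phi_k*f(t)\|_{L^q}\,dt .
$$
Multiply by $2^k$ and sum over $k$. This proves the estimate, and also that
$\sum_k2^k\sup_t\|\phi_k*w(t)\|_{L^q}$ is finite. It therefore only remains
to see that $\chi*w\in C([0,\infty),L^q)$ for $\chi=\psi$ and $\chi=\phi_k$.
This holds because
$$
\chi*w(t)=(e^{t\cL}\chi)*g+\int_0^t(e^{(t-\tau)\cL}\chi)*f(\tau)\,d\tau
$$
and $t\mapsto e^{t\cL}\chi$ is continuous from $[0,\infty)$ to $L^1$.
\end{pf}

The next lemma is the only nonlinear Besov estimate in the paper.

\begin{Lemma}\label{lem:comp}
For $w\in B^1_{\infty,1}$ and $q\in[1,\infty]$,
$$
\big\||\nabla w|^p\big\|_{\dot B^1_{q,1}}
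\le C\|\nabla w\|_{L^\infty}^{p-1}\|w\|_{\dot B^2_{q,1}} .
$$
\end{Lemma}

\begin{pf}
Put $g:=\nabla w$, $g_k:=\phi_k*g$, $M:=\|g\|_{L^\infty}$,
$\gamma:=\min\{p,2\}$, and $H(a):=|a|^p$ for $a\in\R^N$. The gradient
$H'(a)=p|a|^{p-2}a$ is H\"older continuous of order $\gamma-1$ on the unit
ball. By homogeneity,
$$
|H(b)-H(a)-H'(a)\cdot(b-a)|\le CM^{p-\gamma}|b-a|^\gamma,
\qquad |a|,|b|\le M .
$$
We use this expansion with $a=g(x)$ and $b=g(x-y)$ in the integral
$\int\phi_k(y)H(g(x-y))\,dy$. Since $\int\phi_k\,dy=0$, we obtain
$$
\|\phi_k*H(g)\|_{L^q}\le pM^{p-1}\|g_k\|_{L^q}
+CM^{p-\gamma}\int_{\R^N}|\phi_k(y)|\,\omega(y)^\gamma\,dy,
$$
where $\omega(y):=\|g(\cdot-y)-g\|_{L^{\gamma q}}$. The rapid decay of $\phi$
gives $\sum_k2^k|\phi_k(y)|\le C|y|^{-N-1}$, and so
\begin{equation}\label{eq:taylor}
\|H(g)\|_{\dot B^1_{q,1}}\le pM^{p-1}\|g\|_{\dot B^1_{q,1}}
+CM^{p-\gamma}\int_{\R^N}\frac{\omega(y)^\gamma}{|y|^{N+1}}\,dy .
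\end{equation}
By \eqref{eq:bern} and \eqref{eq:emb} we have
$\omega(y)\le C\sum_k\min\{1,2^k|y|\}\|g_k\|_{L^{\gamma q}}$, that is,
$$
|y|^{-1/\gamma}\omega(y)
\le C\sum_{k\in\Z}h(2^k|y|)\,2^{k/\gamma}\|g_k\|_{L^{\gamma q}},
\qquad h(s):=s^{-1/\gamma}\min\{1,s\}.
$$
As $\gamma>1$, the function $h$ vanishes like a power at $0$ and at $\infty$.
Thus $\sum_kh(2^k|y|)\le C$ and $\int h(2^k|y|)|y|^{-N}dy\le C$. H\"older's
inequality for the sum with weights $h(2^k|y|)$, followed by integration
against $|y|^{-N}dy$, yields
$$
\int_{\R^N}\frac{\omega(y)^\gamma}{|y|^{N+1}}\,dy
\le C\sum_{k\in\Z}2^k\|g_k\|_{L^{\gamma q}}^\gamma
\le C\sum_{k\in\Z}2^k\|g_k\|_{L^\infty}^{\gamma-1}\|g_k\|_{L^q}
\le CM^{\gamma-1}\|g\|_{\dot B^1_{q,1}} .
$$
Insert this in \eqref{eq:taylor}, and note that
$\|g\|_{\dot B^1_{q,1}}\le C\|w\|_{\dot B^2_{q,1}}$ by \eqref{eq:bern}.
\end{pf}

We close this section with the estimate behind the contraction. For $T>0$,
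put
$$
[f]_T:=\sup_{z\in\R^N}
\Big(T^{-N-1}\int_0^T\!\!\int_{|x-z|<T}|f(x,t)|^2\,dx\,dt\Big)^{1/2}.
$$

\begin{Lemma}\label{lem:L2}
If $f\in L^\infty(\R^N\times(0,T))$, then $[\nabla\cD f]_T\le C[f]_T$, with
$C$ independent of $T$.
\end{Lemma}

\begin{pf}
The operator $\nabla\cD$ commutes with the change of variables
$(x,t)\mapsto(z+Tx,Tt)$. So we may take $T=1$, and it suffices to bound the
$L^2$ norm of $\nabla\cD f$ on $\{|x|<1\}\times(0,1)$. Write $f=f_1+f_2$,
where $f_1:=f\,\mathbf 1_{\{|x|<2\}}$. The Fourier transform of
$\nabla\cD f_1$ in $x$ is
$$
\int_0^ti\xi\,e^{-(t-\tau)|\xi|}\hat f_1(\xi,\tau)\,d\tau,
\qquad\text{and}\qquad\int_0^\infty|\xi|e^{-t|\xi|}\,dt=1\quad(\xi\neq0).
$$
Young's inequality in $t$ and Plancherel's theorem in $x$ therefore give
$$
\|\nabla\cD f_1\|_{L^2(\R^N\times(0,1))}\le\|f_1\|_{L^2(\R^N\times(0,1))}
\le C[f]_1 .
$$
For $f_2$ we use $|\nabla P_t(x)|\le C|x|^{-N-1}$ and divide $\R^N$ into unit
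cubes. If $|x|<1$ and $0<t<1$, then
$$
|\nabla\cD f_2(x,t)|
\le C\int_0^1\!\!\int_{|y|\ge2}\frac{|f(y,\tau)|}{|y|^{N+1}}\,dy\,d\tau
\le C\sum_{n\in\Z^N}\frac{[f]_1}{(1+|n|)^{N+1}}\le C[f]_1 .
$$
The two bounds prove the lemma.
\end{pf}

\section{Existence of global-in-time solutions and decay estimates}

We now prove Theorem~\ref{thm}\,(i). Assume that
$\|u_0\|_{\dot B^1_{\infty,1}}\le\delta$. We shall impose finitely many
conditions of the form $C\delta^{p-1}\le1/2$, so $\delta>0$ can be chosen
depending only on $N$ and $p$. Identifying real functions on
$\R^N\times(0,\infty)$ that agree almost everywhere, we define
$$
\mathfrak X:=\big\{f\ \big|\ \|f\|_{Z_q}\le\|u_0\|_{\dot B^1_{q,1}}
\text{ for all }q\in[r,\infty]\big\},\qquad
d(f,g):=\sup_{T>0}\,[f-g]_T .
$$
The set $\mathfrak X$ contains $0$. Its elements are bounded by $\delta$, so
$d$ is a finite metric on it.

\begin{Lemma}\label{lem:complete}
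The space $(\mathfrak X,d)$ is complete.
\end{Lemma}

\begin{pf}
A Cauchy sequence $\{f_n\}$ converges in $L^2$ on every bounded cylinder to a
function $f$, and passing to the limit on each cylinder gives
$d(f_n,f)\to0$. Along a subsequence, $f_n\to f$ almost everywhere. Since
$|f_n|\le\delta$, also $\phi_k*f_n(t)\to\phi_k*f(t)$ pointwise, for all $k$
and almost all $t$. Each $L^q$ norm is lower semicontinuous under almost
everywhere convergence. Fatou's lemma in $k$ and $t$ thus gives
$\|f\|_{Z_q}\le\|u_0\|_{\dot B^1_{q,1}}$.
\end{pf}

\begin{pf}[Proof of existence]
For $f\in\mathfrak X$, put
$$
u_f(t):=e^{t\cL}u_0+\cD f(t),\qquad \Phi(f):=|\nabla u_f|^p .
$$
By Lemma~\ref{lem:lin}, $u_f$ satisfies \eqref{eq:class} and
\begin{equation}\label{eq:apriori}
\sup_{t\ge0}\|u_f(t)\|_{\dot B^1_{q,1}}
+\int_0^\infty\|u_f(t)\|_{\dot B^2_{q,1}}\,dt
\le C\|u_0\|_{\dot B^1_{q,1}},\qquad q\in[r,\infty].
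\end{equation}
In particular, by \eqref{eq:emb}, there is $C_0=C_0(N,p)>0$ such that
\begin{equation}\label{eq:small}
\|\nabla u_f(t)\|_{L^\infty}\le C_0\delta,\qquad t\ge0 .
\end{equation}
Now \eqref{eq:emb} and Lemma~\ref{lem:comp} give
\begin{equation}\label{eq:source}
\|\Phi(f)(t)\|_{L^q}\le C\delta^{p-1}\|u_f(t)\|_{\dot B^1_{q,1}},\qquad
\|\Phi(f)(t)\|_{\dot B^1_{q,1}}\le C\delta^{p-1}\|u_f(t)\|_{\dot B^2_{q,1}} .
\end{equation}
Hence $\|\Phi(f)\|_{Z_q}\le C\delta^{p-1}\|u_0\|_{\dot B^1_{q,1}}$, and
$\Phi$ maps $\mathfrak X$ into itself for small $\delta$. For
$f,g\in\mathfrak X$, the mean value theorem and \eqref{eq:small} give the
pointwise bound
$$
|\Phi(f)-\Phi(g)|\le p(C_0\delta)^{p-1}|\nabla\cD(f-g)| .
$$
By Lemma~\ref{lem:L2},
$d(\Phi(f),\Phi(g))\le C\delta^{p-1}d(f,g)\le\frac12d(f,g)$. So $\Phi$ has a
fixed point $f\in\mathfrak X$, and $u:=u_f$ is a solution of \eqref{eq:mild}
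satisfying \eqref{eq:class}.
\end{pf}

For the rest of this section, $u$ is this solution and $f=|\nabla u|^p$.
\vspace{7pt}

\begin{pf}[Proof of uniqueness]
Let $v\in C([0,\infty),W^{1,\infty})$ solve \eqref{eq:mild}. This covers
every solution satisfying \eqref{eq:class}. By the semigroup property,
\begin{equation}\label{eq:restart}
v(t_0+t)=e^{t\cL}v(t_0)+\cD\big[|\nabla v(t_0+\cdot)|^p\big](t),
\qquad t_0,t\ge0,
\end{equation}
and the same formula holds for $u$. Suppose that $v\ne u$, and let
$t_0:=\inf\{t\,|\,v(t)\ne u(t)\}$. By continuity, $v(t_0)=u(t_0)$, and
$\|\nabla v\|_{L^\infty}\le2C_0\delta$ on $[t_0,t_0+T]$ for some $T>0$. Put
$F:=(|\nabla u|^p-|\nabla v|^p)(t_0+\cdot)$. Then
$(u-v)(t_0+\cdot)=\cD F$, and so
$$
|F|\le p(2C_0\delta)^{p-1}|\nabla\cD F|\qquad\text{on }\R^N\times(0,T).
$$
Lemma~\ref{lem:L2} gives $[F]_T\le\frac12[F]_T<\infty$ for small $\delta$.
Hence $[F]_T=0$ and $u=v$ on $[t_0,t_0+T]$, contrary to the choice of $t_0$.
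\end{pf}

\begin{pf}[Proof of \eqref{eq:decay} and \eqref{eq:weight}]
For $q\in[r,\infty]$, put
$$
A_q(t):=\|u(t)\|_{\dot B^1_{q,1}},\quad
E_q(t):=\int_t^\infty\|u(\tau)\|_{\dot B^2_{q,1}}\,d\tau,\quad
m(t):=\|u_0\|_{L^r}+\int_0^t\|f(\tau)\|_{L^r}\,d\tau .
$$
The functions $A_q$ and $E_q$ are bounded by \eqref{eq:apriori}. The function
$m$ is finite and nondecreasing, and $\|u(t)\|_{L^r}\le m(t)$.

We apply Lemma~\ref{lem:lin} with initial time $t$, as \eqref{eq:restart}
allows. With \eqref{eq:source} it gives
$E_q(t)\le CA_q(t)+C\delta^{p-1}E_q(t)$. Thus, for small $\delta$,
\begin{equation}\label{eq:tail}
E_q(t)\le CA_q(t),\qquad
\int_t^\infty\|f(\tau)\|_{\dot B^1_{q,1}}\,d\tau\le C\delta^{p-1}A_q(t).
\end{equation}
Next we write
\begin{equation}\label{eq:half}
u(t)=e^{\frac t2\cL}u(t/2)+\int_{t/2}^te^{(t-\tau)\cL}f(\tau)\,d\tau .
\end{equation}
Estimating the first term by \eqref{eq:smooth} and the second by
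\eqref{eq:tail}, we arrive at
\begin{equation}\label{eq:halving}
A_q(t)\le Ct^{-\sigma_q-1}m(t)+C\delta^{p-1}A_q(t/2),\qquad t>0 .
\end{equation}
Since $0\le\sigma_q\le N$, the finite quantity
$Y(t):=\sup_{0<\tau\le t}\tau^{\sigma_q+1}A_q(\tau)$ satisfies
$Y(t)\le Cm(t)+2^{N+1}C\delta^{p-1}Y(t)$. For small $\delta$, therefore,
\begin{equation}\label{eq:Am}
A_q(t)\le Ct^{-\sigma_q-1}m(t),\qquad t>0,\quad q\in[r,\infty].
\end{equation}

We claim that $m$ is bounded. By \eqref{eq:emb} and \eqref{eq:Am} with $q=r$,
we have, for almost every $t$,
$$
m'(t)\le\|\nabla u(t)\|_{L^\infty}^{p-1}\|\nabla u(t)\|_{L^r}
\le C\|\nabla u(t)\|_{L^\infty}^{p-1}\,t^{-1}m(t).
$$
Gronwall's inequality gives
\begin{equation}\label{eq:gronwall}
m(t)\le m(1)\exp\Big(C\int_1^t\|\nabla u(\tau)\|_{L^\infty}^{p-1}\,
\frac{d\tau}\tau\Big),\qquad t\ge1 .
\end{equation}
Inserting \eqref{eq:small}, we get $m(t)\le m(1)t^{1/2}$ for small $\delta$.
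Then \eqref{eq:Am} with $q=\infty$ shows that
$\|\nabla u(t)\|_{L^\infty}\preceq t^{-1/2}$ for $t\ge1$. So the integral in
\eqref{eq:gronwall} stays bounded, which proves the claim.

It now follows from \eqref{eq:apriori}, \eqref{eq:tail} and \eqref{eq:Am}
that
\begin{equation}\label{eq:sharp}
A_q(t)+E_q(t)\preceq(1+t)^{-\sigma_q-1},\qquad t\ge0 .
\end{equation}
By \eqref{eq:emb}, this contains \eqref{eq:decay} for $j=1$. For $j=0$, the
norm $\|u(t)\|_{L^q}$ is bounded on $[0,1]$ by \eqref{eq:class}, while
\eqref{eq:half}, \eqref{eq:LpLq} and \eqref{eq:source} give
$$
\|u(t)\|_{L^q}\preceq t^{-\sigma_q}m(t)+\int_{t/2}^tA_q(\tau)\,d\tau
\preceq t^{-\sigma_q},\qquad t\ge1 .
$$
Finally, if $0<a<\sigma_q+1$, then Fubini's theorem and \eqref{eq:sharp} give
$$
\int_0^\infty t^a\|u(t)\|_{\dot B^2_{q,1}}\,dt
=a\int_0^\infty t^{a-1}E_q(t)\,dt<\infty .
$$
The choice $a=\sigma_q+1/p$ is \eqref{eq:weight}. This completes the proof of
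Theorem~\ref{thm}\,(i).
\end{pf}

\section{Asymptotic behavior}

It remains to prove Theorem~\ref{thm}\,(ii). Let $1\le r<\infty$, let $v$,
$q$ and $j$ be as in that assertion, and now put $f:=|\nabla v|^p$. As in
\cite{IK}, we split the Duhamel integral at $t/2$:
$$
v(t)-e^{t\cL}u_0
=\int_0^{t/2}e^{(t-\tau)\cL}f(\tau)\,d\tau
+\int_{t/2}^te^{(t-\tau)\cL}f(\tau)\,d\tau=:I(t)+J(t).
$$

Two estimates are common to (a) and (b). By \eqref{eq:weight} and
\eqref{eq:emb}, $v(\tau)\in W^{2,\infty}$ for almost every $\tau$, and the
chain rule gives $|\nabla^jf|\le p|\nabla v|^{p-1}|\nabla^{j+1}v|$. Hence,
for $t\ge1$,
$$
\|\nabla^jJ(t)\|_{L^q}
\preceq t^{-(\frac Nr+1)(p-1)}
\int_{t/2}^t\|\nabla^{j+1}v(\tau)\|_{L^q}\,d\tau
\preceq t^{-(\frac Nr+1)(p-1)-\sigma_q-\frac jp}.
$$
Here the integral is estimated by \eqref{eq:decay} if $j=0$, and by
\eqref{eq:weight} and \eqref{eq:emb} if $j=1$. Since $p-1+j/p\ge j$, we
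conclude that
\begin{equation}\label{eq:J}
t^{\sigma_q+j}\|\nabla^jJ(t)\|_{L^q}\preceq t^{-\frac Nr(p-1)},\qquad t\ge1 .
\end{equation}
Next let $\rho:=\max\{1,r/p\}$, so that $\rho\le r\le p\rho$. By
\eqref{eq:decay},
$\|f(t)\|_{L^\rho}=\|\nabla v(t)\|_{L^{p\rho}}^p\preceq(1+t)^{-p}$, and thus
\begin{equation}\label{eq:int}
\int_0^\infty\|f(\tau)\|_{L^\rho}\,d\tau<\infty .
\end{equation}

\begin{pf}[Proof of Theorem~\ref{thm}\,(ii)-(a)]
By \eqref{eq:LpLq} and \eqref{eq:int},
$$
t^{\sigma_q+j}\|\nabla^jI(t)\|_{L^q}\preceq t^{-N(\frac1\rho-\frac1r)}
=t^{-\frac Nr(\min\{p,r\}-1)} .
$$
Together with \eqref{eq:J}, this gives \eqref{eq:a}.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm}\,(ii)-(b)]
Here $r=\rho=1$, so $f$ is integrable on $\R^N\times(0,\infty)$ by
\eqref{eq:int}. Integrating \eqref{eq:mild} in $x$ and letting $t\to\infty$
gives \eqref{eq:mass}. Let $\mu$ be the finite signed measure on
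$\R^N\times[0,\infty)$ that equals $u_0(y)\,dy$ on $\{\tau=0\}$ and
$f(y,\tau)\,dy\,d\tau$ on $\{\tau>0\}$. Its total mass is $C_*$, and therefore
$$
v(t)-C_*P_{t+1}
=\int_{\{\tau\le t/2\}}\big[P_{t-\tau}(\cdot-y)-P_{t+1}\big]\,d\mu(y,\tau)
-\mu(\{\tau>t/2\})\,P_{t+1}+J(t).
$$
We apply $t^{\sigma_q+j}\|\nabla^j\cdot\|_{L^q}$ to each term and let
$t\to\infty$. The third term tends to zero by \eqref{eq:J}. So does the
second, because $t^{\sigma_q+j}\|\nabla^jP_{t+1}\|_{L^q}$ is bounded and
$\mu$ is finite. By Minkowski's inequality and scaling, the first term
contributes at most
$$
\int_{\{\tau\le t/2\}}
\big\|\nabla^j\big[P_{1-\tau/t}(\cdot-y/t)-P_{1+1/t}\big]\big\|_{L^q}
\,d|\mu|(y,\tau).
$$
For $t\ge1$ the integrand is uniformly bounded, since both time parameters
lie in $[1/2,2]$. It tends to zero for each fixed $(y,\tau)$, since
$(s,z)\mapsto\nabla^jP_s(\cdot-z)$ is continuous from
$(0,\infty)\times\R^N$ to $L^1\cap L^\infty$. The dominated convergence
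theorem now gives \eqref{eq:b}.
\end{pf}

\begin{thebibliography}{99}

\bibitem{AMP} P. Auscher, S. Monniaux and P. Portal,
The maximal regularity operator on tent spaces,
Commun. Pure Appl. Anal. {\bf 11} (2012), 2213--2219; arXiv:1011.1748.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin,
{\it Fourier Analysis and Nonlinear Partial Differential Equations},
Springer, Heidelberg, 2011.

\bibitem{BKL} S. Benachour, G. Karch and Ph. Lauren\c{c}ot,
Asymptotic profiles of solutions to viscous Hamilton--Jacobi equations,
J. Math. Pures Appl. {\bf 83} (2004), 1275--1308.

\bibitem{CHN} K. Chen, R. Hu and Q.-H. Nguyen,
Well-posedness for local and nonlocal quasilinear evolution equations in
fluids and geometry, arXiv:2407.05313.

\bibitem{dS} L. de Simon,
Un'applicazione della teoria degli integrali singolari allo studio delle
equazioni differenziali lineari astratte del primo ordine,
Rend. Sem. Mat. Univ. Padova {\bf 34} (1964), 205--223.

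\bibitem{DI} J. Droniou and C. Imbert,
Fractal first-order partial differential equations,
Arch. Ration. Mech. Anal. {\bf 182} (2006), 299--331.

\bibitem{Iw} T. Iwabuchi,
Global solutions for the critical Burgers equation in the Besov spaces and
the large time behavior,
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 32} (2015), 687--713.

\bibitem{Iw2} T. Iwabuchi,
Analyticity and large time behavior for the Burgers equation with the
critical dissipation, arXiv:2001.07097.

\bibitem{IK} T. Iwabuchi and T. Kawakami,
Existence of mild solutions for the Hamilton--Jacobi equation with critical
fractional viscosity in the Besov spaces, arXiv:1509.05540.

\bibitem{KW} G. Karch and W. A. Woyczy\'nski,
Fractal Hamilton--Jacobi--KPZ equations,
Trans. Amer. Math. Soc. {\bf 360} (2008), 2423--2442.

\bibitem{Ka} T. Kato,
On nonlinear Schr\"odinger equations,
Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 46} (1987), 113--129.

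\bibitem{KL} H. Koch and T. Lamm,
Geometric flows with rough initial data,
Asian J. Math. {\bf 16} (2012), 209--235; arXiv:0902.1488.

\bibitem{KT} H. Koch and D. Tataru,
Well-posedness for the Navier--Stokes equations,
Adv. Math. {\bf 157} (2001), 22--35.

\bibitem{Na} J. Nash,
Continuity of solutions of parabolic and elliptic equations,
Amer. J. Math. {\bf 80} (1958), 931--954.

\bibitem{RS} T. Runst and W. Sickel,
{\it Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear
Partial Differential Equations}, de Gruyter, Berlin, 1996.

\bibitem{Si} L. Silvestre,
On the differentiability of the solution to the Hamilton--Jacobi equation
with critical fractional diffusion,
Adv. Math. {\bf 226} (2011), 2020--2039.

\end{thebibliography}

\end{document}
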